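# The relative local converse theorem for $\mathrm{GL}_n(E)/\mathrm{GL}_n(F)$ with twists of rank $\lfloor n/2\rfloor$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/F$ be a quadratic extension of $p$-adic fields. We prove that an irreducible unitary generic representation $\pi$ of $\mathrm{GL}_n(E)$ is $\mathrm{GL}_n(F)$-distinguished if and only if $\gamma(1/2,\pi\times\tau,\psi)=1$ for all tempered distinguished representations $\tau$ of $\mathrm{GL}_{\lfloor n/2\rfloor}(E)$. The supercuspidal case is a conjecture of Nien. We also show that the rank $\lfloor n/2\rfloor$ cannot be lowered.

## 1. Introduction

Let $E/F$ be a quadratic extension of finite extensions of $\mathbb Q_p$. The prime $p$ and the ramification are arbitrary. Let $\psi$ be a nontrivial character of $E$ that is trivial on $F$. Put $G_n=\mathrm{GL}_n(E)$ and $H_n=\mathrm{GL}_n(F)$. A representation of $G_n$ is *distinguished* if it has a nonzero $H_n$-invariant linear form.

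Let $\mathcal D_r$ be the set of irreducible tempered distinguished representations of $G_r$, and consider the condition
$$C_r(\pi):\qquad \gamma(\tfrac12,\pi\times\tau,\psi)=1\quad\text{for all }\tau\in\mathcal D_r .$$
A distinguished unitary generic $\pi$ satisfies $C_r(\pi)$ for every $r$ [MO]. The relative converse problem asks which ranks $r$ suffice to force distinction.

**Previous results.** The known bounds are as follows. Some of them assume that the central character is trivial on $F^\times$.

| Class of $\pi$ | Largest rank of twist | Source |
|---|---|---|
| unitary generic, $n=2$ | $1$ | Hakim [Ha] |
| supercuspidal | $n-1$ | Ok [Ok] |
| supercuspidal, $n\ge3$ | $n-2$ | Hakim–Offen [HO] |
| square-integrable, not of the form $\mathrm{St}_2(\rho)$, $n\geq 3$ | $n-2$ | Matringe–Offen [MO] |
| square-integrable | $n-1$ | Matringe [Ma3] |
| tempered | $n-1$ | remark of Beuzart-Plessis in [Ma3] |

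Nien conjectured that ranks up to $\lfloor n/2\rfloor$ suffice for supercuspidal $\pi$; see [Lu, §1]. Matringe raises the same question for square-integrable $\pi$ [Ma3, §1]. Progress towards this bound has concerned finite fields and depth zero ([Ni] and the references in [Lu]), and simple supercuspidals with $E/F$ unramified and $p$ odd [Lu]. The analogue for $E=F\times F$ is Jacquet's conjecture, proved by Chai [Ch] and Jacquet–Liu [JL].

**New results.**

**Theorem A.** *Let $n\ge2$ and let $\pi$ be an irreducible unitary generic representation of $G_n$. Then $\pi$ is distinguished if and only if $C_{\lfloor n/2\rfloor}(\pi)$ holds.*

A supercuspidal representation whose central character is trivial on $F^\times$ is unitary. So Theorem A contains Nien's conjecture for all $p$-adic fields. We do not treat fields of positive characteristic.

**Theorem B.** *For every $n\ge4$ there is an irreducible tempered representation $\pi$ of $G_n$ that is not distinguished but satisfies $C_r(\pi)$ for all $r<\lfloor n/2\rfloor$.*

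**Method.** We start from an idea of Ye [Ye]. For a level zero representation, he inserts into the Rankin–Selberg functional equation the Whittaker function of Paskunas–Stevens [PS], whose restriction to the mirabolic subgroup is concentrated near the identity. One side of the equation becomes a volume, and the other becomes an explicit formula for the gamma factor.

We make the same computation at arbitrary depth, using Howe vectors (see [Ba]), and read it in the opposite direction. Certain mirabolic periods of a Howe vector turn out to be averages of gamma factors against *probability measures* on $\mathcal D_r$ (Proposition 4). The use of the Plancherel decomposition of $H_r\backslash G_r$ in this problem goes back to [Ok].

The Asai functional equation then links twists of rank $r$ at $s=1/2$ to twists of rank $n-1-r$ at $s=1$ (Proposition 5). For a supercuspidal counterexample, this link would force a positive quantity to vanish. That proves Nien's conjecture in §5. The general case is treated in §6.

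## 2. Notation and quoted results

Let $\mathcal O,\varpi,q$ be the ring of integers, a uniformizer and the residue cardinality of $F$. Define $\mathcal O_E$ and $q_E$ similarly. Let $\sigma$ be the Galois involution. Put $|\cdot|=|\cdot|_F$, $\nu=|\det|_E$ and $\pi^*=(\pi^\sigma)^\vee$. The central character of $\pi$ is $\omega_\pi$.

Let $N_n\subset G_n$ be the upper unipotent subgroup, on which $\psi(u)=\psi(\sum u_{i,i+1})$. Let $w_n$ be the antidiagonal permutation matrix. For $W$ in the Whittaker model $\mathcal W(\pi,\psi)$, put $\widetilde W(g)=W(w_n{}^tg^{-1})$. The standard row vectors are $e_i$.

By convention $\mathcal D_0$ is a point, with gamma factor $1$. A *monomial* is a function $cq_E^{-as}$ with $c\ne0$ and $a\in\mathbb Z$. It is *normalized* if its value at $1/2$ is $1$.

We use the following known results.

**(F1)** [Ze, Ta] An irreducible generic representation is determined by its supercuspidal support. It is a product $\delta_1\times\dots\times\delta_a$ of essentially square-integrable representations, its *factors*. The unitary generic representations are the products in which all exponents lie in $(-\frac12,\frac12)$ and the multiset of factors is stable under Hermitian duality.

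**(F2)** [Fl1, Ma2] An irreducible distinguished $\pi$ satisfies $\pi\cong\pi^*$. An irreducible generic representation is distinguished if and only if its factors can be partitioned into distinguished singletons and pairs $\{\delta,\delta^*\}$.

**(F3)** [MO, Theorem 1.2 and §4] A distinguished unitary generic $\pi$ satisfies every $C_r(\pi)$. If $\pi$ is irreducible and $\gamma(\frac12,\pi\times\chi,\psi)$ is independent of $\chi\in\mathcal D_1$, then this value is $1$ and $\omega_\pi|_{F^\times}=1$.

**(F4)** [JPSS] The factor $\gamma(s,\pi\times\tau)=\gamma(s,\pi\times\tau,\psi)$ is a monomial times $L(1-s,\pi^\vee\times\tau^\vee)/L(s,\pi\times\tau)$. It is multiplicative over supercuspidal supports, and
$$\gamma(s,\pi\times\tau,\psi)\,\gamma(1-s,\pi^\vee\times\tau^\vee,\psi^{-1})=1.$$
The $L$-factor is multiplicative over factors. For tempered representations it is a product of terms $(1-\alpha q_E^{-s})^{-1}$ with $|\alpha|\le1$, whose number is at most the product of the ranks.

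If $\delta,\delta'$ are both unitary square-integrable or both supercuspidal, then $L(s,\delta\times\delta')$ has a pole at $0$ exactly when $\delta'\cong\delta^\vee$. For supercuspidal $\rho$ we have $L(s,\rho\times\rho^\vee)=(1-q_E^{-ts})^{-1}$, where $t$ is the number of unramified characters fixing $\rho$.

For $1\le r<n$, $W\in\mathcal W(\pi,\psi)$, $W_\tau\in\mathcal W(\tau,\psi^{-1})$ and $w_{n,r}=\mathrm{diag}(1_r,w_{n-r})$, the functional equation is
$$\begin{aligned}&\iint \widetilde W\left(\begin{pmatrix}h&&\\ y&1_{n-r-1}&\\&&1\end{pmatrix}w_{n,r}\right)\widetilde W_\tau(h)\,\nu(h)^{1-s-\frac{n-r}2}\,dy\,dh\\&\qquad=\omega_\tau(-1)^{n-1}\gamma(s,\pi\times\tau)\int W\begin{pmatrix}h&\\&1_{n-r}\end{pmatrix}W_\tau(h)\,\nu(h)^{s-\frac{n-r}2}\,dh .\end{aligned}\tag{1}$$
Here $h\in N_r\backslash G_r$ and $y\in M_{n-r-1,r}(E)$.

**(F5)** [Fl2, Ka, AKT, Ma1, Ma2; see also BP2] For $\Phi\in C_c^\infty(F^n)$ and $\operatorname{Re}s\gg0$, put
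$$I(s,W,\Phi)=\int_{N_n(F)\backslash H_n}W(h)\Phi(e_nh)|\det h|^s\,dh .$$
Then $I(s,W,\Phi)/L(s,\pi,\mathrm{As})\in\mathbb C[q^{\pm s}]$. Take the Fourier transform with respect to a character $\psi_F$ of $F$ of conductor $\mathcal O$. There is a unit $\epsilon(s)$ of $\mathbb C[q^{\pm s}]$ such that
$$\frac{I(1-s,\widetilde W,\widehat\Phi)}{L(1-s,\pi^\vee,\mathrm{As})}=\epsilon(s)\frac{I(s,W,\Phi)}{L(s,\pi,\mathrm{As})}.$$
Moreover,
$$L(s,\pi,\mathrm{As})=\prod_iL(s,\delta_i,\mathrm{As})\prod_{i<j}L(s,\delta_i\times\delta_j^\sigma).$$
For unitary generic $\pi$ this is regular on $\operatorname{Re}s\ge1$. If $\delta$ is unitary square-integrable or supercuspidal, then $L(s,\delta,\mathrm{As})$ has a pole at $0$ exactly when $\delta$ is distinguished.

**(F6)** [BP1; see also Ma3, §3] The spectral measure of $L^2(H_r\backslash G_r)$ is carried by $\mathcal D_r$.

**(F7)** [JS, §3] A function in $C_c^\infty(N_r\backslash G_r,\psi)$ is zero if it pairs to zero with $\mathcal W(\tau,\psi^{-1})$ for every irreducible generic $\tau$.

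**Two reductions.** Suppose $\pi$ is unitary generic and $C_k(\pi)$ holds for some $k\ge1$. Twisting by $\chi\times1\times\dots\times1$ shows that $\gamma(\frac12,\pi\times\chi)$ is constant on $\mathcal D_1$. By (F3), this constant is $1$ and $\omega_\pi|_{F^\times}=1$. Twisting by $\tau\times1\times\dots\times1$ then gives
$$C_k(\pi)\ \Longrightarrow\ \omega_\pi|_{F^\times}=1\ \text{ and }\ C_r(\pi)\text{ for all }r\le k.\tag{2}$$

Next, suppose $\omega_\pi|_{F^\times}=1$ and $\tau\in\mathcal D_r$. Replacing $\psi(x)$ by $\psi(ax)$, with $a\in F^\times$, multiplies $\gamma(s,\pi\times\tau)$ by a normalized monomial. We may therefore choose $\psi$ freely.

## 3. Howe vectors

Write $\mathcal O_E=\mathcal O\oplus\mathcal O\vartheta$ and set $\psi_0(a+b\vartheta)=\psi_F(b)$. Then $\psi_0$ is trivial on $x\mathcal O_E$ exactly when $x\in\mathcal O_E$. For $m\ge1$ put
$$\lambda=\varpi^m,\qquad \psi(x)=\psi_0(\lambda^{-2}x),\qquad K_n=1+\lambda M_n(\mathcal O_E).$$
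For $X\in M_n(\mathcal O)$, the formula
$$\chi_X(\kappa)=\psi(\operatorname{tr}X(\kappa-1))$$
defines a character of $K_n$ that is trivial on $K_n\cap H_n$.

Let $S=\sum_iE_{i+1,i}$ be the lower shift matrix. Call $X$ *Hessenberg* if $X-S$ is upper triangular. In that case $\chi_X=\psi$ on $K_n\cap N_n$.

**Lemma 1.** *Let $\pi$ be irreducible generic with $\omega_\pi|_{F^\times}=1$. For all large $m$ there is $W\in\mathcal W(\pi,\psi)$ such that*
$$W(1)=1,\qquad W(g\kappa)=\chi_S(\kappa)W(g)\quad(\kappa\in K_n),\qquad W(gb)=W(g)\quad(b\in\mathcal O[S]^\times).$$

We call such a $W$ a *Howe vector*.

*Proof.* Choose $W_0\in\mathcal W(\pi,\psi_0)$ with $W_0(1)=1$, and take $m$ so large that $K_n$ fixes $W_0$. Let $a=\mathrm{diag}(\lambda^2,\lambda^4,\dots,\lambda^{2n})$. Then $W_1(g)=W_0(aga^{-1})$ lies in $\mathcal W(\pi,\psi)$. It is fixed by every integral lower triangular matrix whose diagonal is congruent to $1$ modulo $\lambda$.

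Let $W(g)$ be the average of $\chi_S(\kappa)^{-1}W_1(g\kappa)$ over $\kappa\in K_n$. The Iwahori factorization gives $W_1=\chi_S$ on $K_n$, so $W(1)=1$. An element of $1+S\mathcal O[S]$ fixes $W_1$ and normalizes $(K_n,\chi_S)$, so it fixes $W$. Scalars in $\mathcal O^\times$ act trivially. ∎

For a function $V$ on $G_n$ and $g\in G_j$, write $V[g]=V(\mathrm{diag}(g,1_{n-j}))$.

**Lemma 2.** *Suppose $V(ug\kappa)=\psi(u)\chi_X(\kappa)V(g)$ for $u\in N_n$ and $\kappa\in K_n$. Let $1\le j<n$, and assume that the first $j$ entries of row $j+1$ of $X$ are $(0,\dots,0,1)$.*

*(a) For $g\in G_j$, we have $V[g]=0$ unless the last row of $g$ is congruent to $(0,\dots,0,1)$ modulo $\lambda$.*

*(b) Whenever the integrals converge absolutely,*
$$\int_{N_j(F)\backslash H_j}V[g]\,|\det g|^z\,dg=c\int_{N_{j-1}(F)\backslash H_{j-1}}V[h]\,|\det h|^{z-1}\,dh,$$
*where $c>0$ is independent of $V$, $X$ and $z$.*

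*Proof.* Take $\kappa=1+\sum_{i\le j}y_iE_{i,j+1}$ with $y\in\lambda\mathcal O_E^j$. Moving $\kappa$ to the left of $\mathrm{diag}(g,1)$ gives $\psi(y_j)V[g]=\psi((gy)_j)V[g]$. This proves (a).

By (a), the left integrand in (b) is supported on $P_j(F)(K_j\cap H_j)$, where $P_j$ is the mirabolic subgroup. It is right invariant under $K_j\cap H_j$. On this set the quotient measure is $|\det h|^{-1}dh\,d\kappa$, with $h\in N_{j-1}(F)\backslash H_{j-1}$. ∎

The lemma applies equally with $\psi$ replaced by $\psi^{-1}$.

## 4. Mirabolic periods as averages of gamma factors

Call a measure on $\mathcal D_r$ *admissible* if it is finite, nonnegative and supported in finitely many Bernstein components. Let $\mathfrak Z_r$ be the Bernstein centre of $G_r$ [Be]. It is the ring of regular functions on the variety of supercuspidal supports. It acts on every smooth representation, compatibly with all intertwining maps.

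For Hessenberg $X\in M_r(\mathcal O)$, let $f_X$ be the function supported on $N_rK_r$ with $f_X(u\kappa)=\psi(u)\chi_X(\kappa)$.

**Lemma 3.** *There is an admissible probability measure $\mu$ on $\mathcal D_r$ such that, for all $z\in\mathfrak Z_r$,*
$$\int_{N_r(F)\backslash H_r}zf_X=\Big(\int_{N_r(F)\backslash H_r}f_X\Big)\int z(\tau)\,d\mu(\tau).$$

*Proof.* We drop the index $r$ from the groups. The symbol $\doteq$ means equality up to a positive constant independent of $z$.

Let $G$ act on $C_c^\infty(G)$ by right translation. Put $a=\chi_X1_K$ and $b=za$. Left translations commute with $z$, so $b(\kappa g)=\chi_X(\kappa)b(g)$. Also $zf_X(g)\doteq\int_Nb(ug)\psi(u)^{-1}du$. Hence
$$\int_{N(F)\backslash H}zf_X\doteq\int_{N(F)\backslash N}A(u)\psi(u)\,du,\qquad A(g)=\int_Hb(g^{-1}h)\,dh.\tag{3}$$
Here $A\in C_c^\infty(H\backslash G)$ and $A(g\kappa)=\chi_X(\kappa)^{-1}A(g)$.

We claim that the right side of (3) is $\doteq A(1)$. This is a special case of the local unfolding in [BP1], and we prove it directly. Let $U_j$ be the unipotent radical of the standard parabolic subgroup of type $(j,1,\dots,1)$, and set
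$$A_j(g)=\int_{U_j(F)\backslash U_j}A(ug)\psi(u)\,du .$$
Then $A_r=A$, and $A_1(1)$ is the integral in (3).

Fix $2\le j\le r$. For $y\in E^{j-1}$ put $\alpha(y)=A_j(1+\sum_{i<j}y_iE_{i,j})$. The function $A_j$ is left invariant under the elements of $P_j(F)$ with unit determinant. Therefore $\alpha\in C_c^\infty((E/F)^{j-1})$, and $\alpha$ is invariant under $K_{j-1}\cap H_{j-1}$. In addition,
$$\alpha(y+y')=\psi(y'_{j-1})^{-1}\alpha(y)\qquad(y'\in\lambda\mathcal O_E^{j-1}).$$
Consider the Fourier transform $\widehat\alpha(\xi)=\int\alpha(y)\psi(\xi y)\,dy$ for $\xi\in F^{j-1}$. By the last identity it is supported on $e_{j-1}+\lambda\mathcal O^{j-1}$. This set is a single orbit of $K_{j-1}\cap H_{j-1}$, so $\widehat\alpha$ is constant on it. Fourier inversion gives
$$A_j(1)=\alpha(0)\doteq\widehat\alpha(e_{j-1})=A_{j-1}(1).$$
This proves the claim.

Now put $B(g)=\int_Ha(hg)\,dh$, so that $A(1)=(zB)(1)$. The function $B$ is supported on $HK$, and $B(1)>0$. Both $B$ and $zB$ transform under $K$ by $\chi_X$. Hence
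$$A(1)\doteq\langle zB,B\rangle_{L^2(H\backslash G)}\doteq\int z(\tau)\,d\mu(\tau),$$
where $\mu$ is the spectral measure of the unit vector $B/\|B\|$. By (F6), $\mu$ is carried by $\mathcal D_r$. It is admissible because $B$ is fixed by an open subgroup. Taking $z=1$ determines the constant. ∎

For $W\in\mathcal W(\pi,\psi)$ and $\xi=e_nh$ with $h\in H_n$, define the *mirabolic period*
$$P(s,W,\xi)=\int_{N_{n-1}(F)\backslash H_{n-1}}W\left(\begin{pmatrix}g&\\&1\end{pmatrix}h\right)|\det g\det h|^{s-1}\,dg\qquad(\operatorname{Re}s\gg0).$$
It does not depend on the choice of $h$. It is locally constant in $\xi\ne0$, uniformly in $s$. With suitably normalized measures,
$$I(s,W,\Phi)=\int_{F^n}P(s,W,\xi)\Phi(\xi)\,d\xi .\tag{4}$$
Taking $\Phi$ supported near $\xi$ shows that $P(s,W,\xi)$ is rational in $q^{-s}$ and is regular wherever $L(s,\pi,\mathrm{As})$ is.

If $\omega_\pi|_{F^\times}=1$, then
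$$P(s,W,a\xi)=|a|^{n(s-1)}P(s,W,\xi)\qquad(a\in F^\times).\tag{5}$$
If $\pi$ is also unitary, (4) therefore remains valid at $s=1$.

**Proposition 4.** *Let $\pi$ be unitary generic with $\omega_\pi|_{F^\times}=1$, let $W$ be a Howe vector, and let $0\le r\le n-1$. There is $c_r>0$ with the following property. For every $x\in\mathcal O^n$ such that one of $x_1,\dots,x_{r+1}$ is a unit, there is an admissible probability measure $\mu_x$ on $\mathcal D_r$ with*
$$P(2-2s,\widetilde W,x)=c_r\int_{\mathcal D_r}\gamma(s,\pi\times\tau)\,d\mu_x(\tau)\qquad(\operatorname{Re}s\le\tfrac12).$$

*Proof.* In this proof, $\doteq$ means equality up to a positive constant independent of $x$, $s$ and $\tau$.

*Step 1: normalizing $x$.* Identify the column $v={}^tx$ with $\sum x_it^{i-1}\in\mathcal O[t]/(t^n)$, so that $S$ acts as multiplication by $t$. For $b\in\mathcal O[S]^\times$, the function $\widetilde W$ is right invariant under ${}^tb$. We may therefore multiply $v$ by any unit of this ring.

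By Weierstrass preparation, $v$ is a unit times a monic polynomial of some degree $j\le r$. After multiplying also by the unit $(1+t)^{r-j}$, we may assume that $v$ is monic of degree $r$.

Let $\beta\in N_n(\mathcal O)$ be the matrix with columns
$${}^te_1,\ \dots,\ {}^te_r,\ v,\ Sv,\ \dots,\ S^{n-r-1}v.$$
Then $X=\beta^{-1}S\beta$ is Hessenberg, and its $i$-th column is ${}^te_{i+1}$ for $r<i<n$.

Put $W'(g)=W(g\beta^{-1})$. This function transforms under $K_n$ by $\chi_X$, and $W'(1)=1$. Repeated use of Lemma 2(a) gives
$$W'[h]=f(h)\qquad(h\in G_r),$$
where $f=f_{X_r}$ and $X_r$ is the upper left $r\times r$ block of $X$. By Lemma 2(b), $\int_{N_r(F)\backslash H_r}f\doteq1$.

*Step 2: the dual side.* Put
$$V(g)=\widetilde{W'}(gw_{n,r})=\widetilde W(gw_{n,r}{}^t\beta).$$
It transforms under $K_n$ by $\chi_Y^{-1}$, where $Y=w_{n,r}{}^tXw_{n,r}$. For $r<j<n$, the shape of $X$ implies two facts:

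- row $j+1$ of $Y$ is $e_j$;
- $Y_{ij}=0$ for $i\le r$.

Define $\phi(h)=V[h]\,\nu(h)^{-(n-r-1)/2}$ for $h\in G_r$. We have $e_nw_{n,r}{}^t\beta=x$. Applying Lemma 2(b) for $j=n-1,\dots,r+1$ gives
$$P(2-2s,\widetilde W,x)\doteq\int_{N_r(F)\backslash H_r}\phi(h)\,\nu(h)^{\frac12-s}\,dh\qquad(\operatorname{Re}s\ll0).\tag{6}$$
If $r=0$, the right side is $V(1)=1$ and we are done. Assume $r\ge1$.

Apply (1) to $W'$, and integrate over the rows of $y$ from bottom to top. By Lemma 2(a), the integrand vanishes unless the current row lies in $\lambda\mathcal O_E^r$. In that case the row can be removed by right multiplication by an element of $K_n$. By the second fact above, $\chi_Y$ is trivial on this element. So the $y$-integral contributes only a volume, and (1) becomes
$$\int_{N_r\backslash G_r}\phi\,\widetilde W_\tau\,\nu^{\frac12-s}\doteq\omega_\tau(-1)^{n-1}\gamma(s,\pi\times\tau)\int_{N_r\backslash G_r}f\,W_\tau\tag{7}$$
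for every irreducible generic $\tau$.

*Step 3: inversion.* Write $\phi=\sum_j\phi_j$, where $\phi_j$ is supported on $\nu(h)=q_E^{-j}$. By the usual support condition on Whittaker functions, each $\phi_j$ is compactly supported modulo $N_r$, and $\phi_j=0$ for $j\ll0$. Expand
$$\gamma(s,\pi\times\tau)=\sum_{j\gg-\infty}\gamma_j(\tau)\,q_E^{j(s-1/2)}\qquad(\operatorname{Re}s\ll0).$$
Suppose $\tau$ has supercuspidal support $\{\rho_i\nu^{s_i}\}$. By multiplicativity, $\gamma_j(\tau)$ depends only on this support and is a Laurent polynomial in the $q_E^{s_i}$. So there is $z_j\in\mathfrak Z_r$ with
$$z_j(\tau^\vee)=\omega_\tau(-1)^{n-1}\gamma_j(\tau).$$

We have $\int(zf)W_\tau=z(\tau^\vee)\int fW_\tau$ for $z\in\mathfrak Z_r$. Comparing coefficients in (7) and using (F7), we obtain $\widetilde{\phi_j}\doteq z_jf$, with a constant independent of $j$.

Let $\mu_x$ be the image under $\tau\mapsto\tau^\vee$ of the measure in Lemma 3. Since $\omega_\tau(-1)=1$ on $\mathcal D_r$,
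$$\int_{N_r(F)\backslash H_r}\phi_j=\int_{N_r(F)\backslash H_r}\widetilde{\phi_j}\doteq\int\gamma_j\,d\mu_x .$$
The tempered representations in finitely many Bernstein components form a compact family. On this family, $\gamma(s,\pi\times\tau)$ is jointly continuous and is holomorphic in $s$ on a half-plane $\operatorname{Re}s<\frac12+\varepsilon$. Its Laurent series therefore converges uniformly in $\tau$.

Summing over $j$ in (6) proves the formula for $\operatorname{Re}s\ll0$. Analytic continuation gives it for $\operatorname{Re}s\le\frac12$. ∎

## 5. From rank $r$ to rank $n-1-r$

**Proposition 5.** *Let $\pi$ be a unitary generic representation of $G_n$ with $\omega_\pi|_{F^\times}=1$. Let $r,r'\ge0$ satisfy $r+r'=n-1$. Assume that $C_r(\pi)$ holds and that $L(s,\pi^\vee,\mathrm{As})$ is regular at $0$. Take $\psi$ as in Lemma 1.*

*Then there are admissible measures $\mu_0\neq0$ and $\mu_1$ on $\mathcal D_{r'}$ such that*
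$$J(s)=\int\gamma(s,\pi\times\tau)\,d\mu_0(\tau)+q^{n(1-2s)}\int\gamma(s,\pi\times\tau)\,d\mu_1(\tau)\qquad(\operatorname{Re}s\le\tfrac12)$$
*extends to a rational function of $q^{-s}$ that vanishes at $s=1$.*

*Proof.* For $n=1$ the hypotheses are contradictory, so let $n\ge2$. Write vectors as $\xi=(\xi',\xi'')\in F^{r'}\times F^{r+1}$, and let $\|\cdot\|$ be the maximum norm.

Let $W$ be a Howe vector. Since $w_n{}^tSw_n=S$, the function $W^\dagger(g)=W(w_n{}^tg^{-1}w_n)$ is a Howe vector for $(\pi^\vee,\psi^{-1})$. It satisfies $\widetilde{W^\dagger}(g)=W(gw_n)$.

By (F4) and $C_r(\pi)$, we have $\gamma(\frac12,\pi^\vee\times\tau,\psi^{-1})=1$ on $\mathcal D_r$. Apply Proposition 4 to $W^\dagger$ at $s=\frac12$, and use (5). This gives a constant $c$ such that
$$P(1,W,\xi)=c\qquad\text{for all nonzero }\xi\text{ outside }\Omega=\{\|\xi''\|<\|\xi'\|\}.\tag{8}$$

For $M=0,1$, let $\Phi_M$ be the characteristic function of
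$$\varpi^{-M}\mathcal O^{r'}\times\big((1,0,\dots,0)+\varpi\mathcal O^{r+1}\big).$$
Then $\int\widehat\Phi_M=\Phi_M(0)=0$. On $\Omega$ we have $\widehat\Phi_M=q^{Mr'-r-1}1_{\varpi^M\mathcal O^n}$. By (4), (5) and (8),
$$\begin{aligned}I(1,W,\widehat\Phi_M)&=\int_\Omega\big(P(1,W,\xi)-c\big)\widehat\Phi_M(\xi)\,d\xi\\&=q^{-(M+1)(r+1)}\int_{\Omega\cap\mathcal O^n}\big(P(1,W,\xi)-c\big)\,d\xi .\end{aligned}$$
Thus the **nonnegative** function $\Phi=\Phi_1-q^{-r-1}\Phi_0$ satisfies $I(1,W,\widehat\Phi)=0$. The Asai functional equation for $\pi^\vee$ reads
$$I(s,\widetilde W,\Phi)=\epsilon(s)^{-1}\frac{L(s,\pi^\vee,\mathrm{As})}{L(1-s,\pi,\mathrm{As})}\,I(1-s,W,\widehat\Phi).$$
Hence $I(s,\widetilde W,\Phi)$ vanishes at $s=0$.

Put $J(s)=I(2-2s,\widetilde W,\Phi)$. Every $x$ in the support of $\Phi$ has norm $1$ or $q$, and this norm is attained among its first $r'+1$ coordinates. The part of the support of norm $1$ has positive measure.

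By local constancy, (4) expresses $J(s)$ as a finite positive combination of the values $P(2-2s,\widetilde W,x)$. Equation (5) and Proposition 4, now in rank $r'$, give the stated form. ∎

**Proof of Theorem A for supercuspidal $\pi$ (Nien's conjecture).** Let $k=\lfloor n/2\rfloor$. Suppose $C_k(\pi)$ holds and $\pi$ is not distinguished. By (2) and (F5), Proposition 5 applies with $r=k$ and $r'=n-1-k\le k$.

For $\tau\in\mathcal D_{r'}$, the factor $\gamma(s,\pi\times\tau)$ is a monomial, and it is normalized by $C_{r'}(\pi)$. Its degree is constant on each Bernstein component. So $J(s)$ is a nonempty finite sum of functions $c\,q^{a(1/2-s)}$ with $c>0$ and $a\in\mathbb Z$. Thus $J(1)>0$, a contradiction. The converse is (F3). ∎

For the general case we need a more flexible form of this argument. Let $\theta\cong\theta^*$ be irreducible and tempered, possibly of rank $0$. For $\tau\in\mathcal D_{r'}$ put
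$$\Theta_\tau(s)=\gamma(s,\theta\times\tau)\big/\gamma(\tfrac12,\theta\times\tau).$$

**Corollary 6.** *Let $\pi,r,r'$ satisfy the hypotheses of Proposition 5. Let $\mathcal R$ be a finite set of rational functions of $q_E^{-s}$ that are regular at $s=1$. Suppose that for each $\tau\in\mathcal D_{r'}$ there is $R\in\mathcal R$ with*
$$\gamma(s,\pi\times\tau)=R(s)\,\Theta_\tau(s)\cdot(\text{a normalized monomial}).\tag{9}$$
*Then $0$ lies in the convex hull of $\{R(1):R\in\mathcal R\}$.*

*Proof.* Condition (9) does not depend on $\psi$, so we may take $\psi$ as in Proposition 5.

By (F4), $\Theta_\tau$ is holomorphic on $\operatorname{Re}s<1$ and has no zero on $[\frac12,1)$. For real $s$,
$$\overline{\gamma(s,\theta\times\tau,\psi)}=\gamma(s,\theta^\vee\times\tau^\vee,\psi^{-1})=\gamma(s,\theta^\sigma\times\tau^\sigma,\psi^\sigma)=\gamma(s,\theta\times\tau,\psi).$$
Hence $\Theta_\tau>0$ on $[\frac12,1)$.

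For $s$ in this interval and $|\alpha|\le1$, we have
$$|1-\alpha q_E^{-s}|\ge1-q_E^{-1/2},\qquad |1-\alpha q_E^{s-1}|\le2.$$
So $\Theta_\tau(s)$ is bounded below by a positive constant, uniformly for $\tau$ in finitely many components. On those components only finitely many monomials occur in (9), as one sees by comparing orders at $q_E^s=0$.

Partition the supports of $\mu_0$ and $\mu_1$ according to $R$ and the monomial. This gives
$$J(s)=\sum_{R\in\mathcal R}R(s)J_R(s).$$
Each $J_R$ is holomorphic on $\operatorname{Re}s<1$ and nonnegative on $[\frac12,1)$. On that interval, $\sum_RJ_R$ is bounded below by a positive constant. Divide by $\sum_R J_R(s)$, and let $s\to1^-$ along a sequence on which the resulting weights converge. ∎

## 6. Proof of Theorem A in general

By (F3) and (2), it suffices to prove the following statement for all $n\ge1$.

> If $\pi$ is a unitary generic representation of $G_n$, $\omega_\pi|_{F^\times}=1$, and $C_r(\pi)$ holds for all $r\le k=\lfloor n/2\rfloor$, then $\pi$ is distinguished.

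This is clear for $n=1$. Let $\pi$ be a counterexample with $n$ minimal.

### Step 1. No factor of $\pi$ is distinguished, and no two factors form a pair $\{\delta,\delta^*\}$

Otherwise, take that factor or pair. If the pair is not stable under Hermitian duality, add the Hermitian duals of its members. By (F1) and (F2), we obtain $\pi=\pi'\times\pi''$ with both parts unitary generic and $\pi'$ distinguished of positive rank.

By (F3), $\pi''$ inherits the hypotheses. By minimality it is distinguished or of rank $0$. Then $\pi$ is distinguished, a contradiction.

### Step 2. Small and large factors

Call a supercuspidal representation of $G_d$ *small* if $2d\le k$, and *large* otherwise. Write $\pi=\theta\times\Lambda$, where the supercuspidal support of $\theta$ is small and that of $\Lambda$ is large. Since $n\le2k+1$, the support of $\Lambda$ has at most three elements, counted with multiplicity.

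We show that $\theta\cong\theta^*$, using twists as in [MO]. Let $\rho$ be small and unitary. For real $t$, the representation $\rho\nu^{it}\times\rho^*\nu^{-it}$ is tempered and distinguished, of rank at most $k$. Hence $\gamma(s,\pi\times\rho)\gamma(1-s,\pi\times\rho^*)=1$. Equivalently,
$$\gamma(s,\pi\times\rho)=\gamma(s,\pi^*\times\rho).$$
The order of the left side at $s$ is $m(s)-m(s-1)$, where $m(s)$ is the multiplicity of $\rho^\vee\nu^{-s}$ in the support of $\pi$. These differences determine $m$. So $\theta$ and $\theta^*$ have the same support and are isomorphic.

By Step 1, every factor of $\theta$ is then fixed by $*$. Thus $\theta$ is tempered.

The factors of $\Lambda$ are either all unitary or all supercuspidal, because nonunitary factors come in Hermitian pairs. Step 1, (F4) and (F5) now show that $L(s,\pi^\vee,\mathrm{As})$ is regular at $0$.

### Step 3. The shape of the gamma factors

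Let $\tau\in\mathcal D_r$ with $r\le k$. Its support contains at most one large element. If there is one, it is a factor of $\tau$, and it is distinguished by (F2).

Call $\rho$ *exceptional* if it is a large distinguished supercuspidal of rank $d\le k$ and some unramified twist of it lies in the support of $\Lambda$. Say that $\tau$ has *type $\rho$* if $\rho$ is exceptional and $\rho^\vee$ is a factor of $\tau$. If $\tau$ has no type, then $\gamma(s,\Lambda\times\tau)$ is a monomial, and (9) holds with $R=1$.

Fix an exceptional $\rho$, with $t$ as in (F4). Put
$$Q=q_E^t,\qquad T=Q^{-s},\qquad u=Q^{-1/2},\qquad \rho[Z]=\rho\nu^z\ \text{ for }Z=Q^{-z}.$$
The points $s=\frac12$ and $s=1$ correspond to $T=u$ and $T=u^2$. Since $\rho[Z]^*=\rho[Z^{-1}]$, the only twists of $\rho$ that can be distinguished are $\rho[\pm1]$. In particular, there are finitely many exceptional representations.

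The function $\gamma(s,\rho[Z]\times\tau)$ is rational in $ZT$, and by (F3) it equals $1$ at $ZT=u$. By (F4), there is an integer $N=N(\tau)$ such that
$$\gamma(s,\rho[Z]\times\tau)=\begin{cases}(ZT/u)^N&\text{if no twist of $\rho^\vee$ lies in the support of }\tau,\\[4pt] -u^{-1}(ZT/u)^N\,\dfrac{1-ZT}{1-QZT}&\text{if $\tau$ has type }\rho.\end{cases}\tag{10}$$

Let $\rho[Z_1],\dots,\rho[Z_\ell]$ be the twists of $\rho$ in the support of $\pi$, so that $1\le\ell\le3$. Since $\pi$ is unitary, the multiset $\{Z_i\}$ is stable under $Z\mapsto1/\bar Z$. Put
$$p(T)=\prod_i(1-Z_iT),\qquad g(T)=\frac{p(T)}{p(QT)},\qquad R_\rho(s)=\frac{g(T)}{g(u)}.$$
The function $\gamma(s,\pi\times\rho^\vee)$ is $g(T)$ times a monomial in $T$. So $g(u)$ is finite and nonzero, and (9) holds with $R=R_\rho$ for every $\tau$ of type $\rho$.

The value $R_\rho(1)$ is also finite and nonzero. Indeed, $L(s,\Lambda\times\rho^\vee)$ is regular at $1$. Also $L(s,\Lambda^\vee\times\rho)$ is regular at $0$, because $\rho$ is not a factor of $\pi$.

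Finally, replacing $\rho^\vee$ by $\rho[-1]^\vee$ replaces $T$ by $-T$. Hence $C_d(\pi)$ gives
$$\rho[-1]\text{ distinguished}\ \Longrightarrow\ g(-u)=\pm g(u).\tag{11}$$

### Step 4. The values $R_\rho(1)$

**Claim.** *We have $\operatorname{Re}R_\rho(1)>0$, except possibly when $\ell=2$, $Z_1Z_2\ne1$ and $\rho[-1]$ is not distinguished. If $\ell=1$, then $\rho[-1]$ is not distinguished.*

For the last assertion, let $\ell=1$ and suppose $\rho[-1]$ is distinguished. Then (11) reads
$$(1-Z_1u)(1+Z_1/u)=\pm(1+Z_1u)(1-Z_1/u).$$
This forces $Z_1=\pm1$. So $\pi$ has a distinguished factor, contrary to Step 1.

Suppose next that $p$ has real coefficients. Then $\{Z_i\}$ is stable under inversion. The product of the factors of $\pi$ supported on twists of $\rho$ is therefore fixed by $*$. It is tempered, as in Step 2. So $R_\rho$ is real and has no zero or pole on $[\frac12,1]$, which gives $R_\rho(1)>0$.

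From now on, assume that $p$ is not real.

*Case $\ell=1$.* After complex conjugation we may assume $Z_1=e^{i\varphi}$ with $0<\varphi<\pi$. On $(0,\infty)$, the function $\alpha(y)=-\arg(1-Z_1y)$ increases from $0$ to $\pi-\varphi$, and $\alpha(1)=(\pi-\varphi)/2$. We have
$$\arg R_\rho(1)=\big[\alpha(u)-\alpha(u^2)\big]-\big[\alpha(u^{-1})-\alpha(1)\big].$$
Both brackets lie in $(0,\pi/2)$, so $\operatorname{Re}R_\rho(1)>0$.

*Case $\ell=3$.* Put $Z_0=Z_1Z_2Z_3$, which has modulus $1$. The tempered representation $\theta\times\rho[Z_0]$ has rank $n-2d\le2d-1$. Its central character is trivial on $F^\times$. By (10), it satisfies $C_r$ for all $r<d$. By minimality it is distinguished.

By (F2) and Step 1, $\theta$ has rank $0$ and $\rho[Z_0]$ is distinguished. So $Z_0=\pm1$. Replace $\rho$ by $\rho[Z_0]$; the polynomial $p$ remains nonreal. Now $Z_1Z_2Z_3=1$, and
$$p(T)=1-aT+\bar aT^2-T^3,\qquad a\notin\mathbb R.$$
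Thus $\operatorname{Im}p(u)=-(u+u^2)\operatorname{Im}a\ne0$. But (10) gives
$$1=\gamma(\tfrac12,\pi\times\rho^\vee)=-u^{-3}\frac{p(u)}{p(u^{-1})}=\frac{p(u)}{\overline{p(u)}}.$$
This is a contradiction, so the case does not occur.

*Case $\ell=2$.* Write $Z_1Z_2=\zeta^2$ with $|\zeta|=1$. Then
$$\bar\zeta\,p(T)=\bar\zeta-xT+\zeta T^2,\qquad x\in\mathbb R.\tag{12}$$
Since $p$ is not real, $\zeta^2\ne1$. It remains to treat the case in which $\rho[-1]$ is distinguished.

Put $w=u^2$, $c=\operatorname{Re}\zeta$ and $A=\bar\zeta+\zeta w$. Then $\operatorname{Im}A\ne0$ and
$$g(\pm u)=w\,\frac{A\mp xu}{\bar A\mp xu}.$$
By (11), the number
$$(A-xu)(\bar A+xu)=|A|^2-x^2w+2ixu\operatorname{Im}A$$
is real or purely imaginary. So $x=0$ or $x^2w=|A|^2$.

If $x=0$, then $p(T)=1+\zeta^2T^2$. The computation for $\ell=1$ applies with $(Z_1,u)$ replaced by $(-\zeta^2,u^2)$.

Otherwise $x^2w=|A|^2=(1-w)^2+4wc^2$, so $|x|>2|c|$. In this case $(\bar A-xu)/(A-xu)=-\bar A/(xu)$. Hence
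$$R_\rho(1)=\frac{\bar A\,(\bar\zeta-xw+\zeta w^2)}{u^3\,x\,(x-2c)}.$$
The real part of the numerator is
$$(1+w)\big[(1-w)^2+2wc^2-xwc\big]=w(1+w)(x-2c)(x+c).$$
Therefore $\operatorname{Re}R_\rho(1)=u^{-1}(1+w)(1+c/x)>0$. The claim is proved.

### Step 5. The remaining configuration

Apply Corollary 6 to $\pi$, with $r=k$ and $r'=n-1-k\le k$. It shows that $0$ lies in the convex hull of $1$ and the values $R_\rho(1)$.

By Step 4, there is an exceptional $\rho$, of rank $d$, such that
$$\ell=2,\qquad Z_1Z_2=\zeta^2\ne1,\qquad \rho[-1]\text{ is not distinguished}.$$
The remaining part $\Lambda'$ of $\Lambda$ is either of rank $0$ or a unitary supercuspidal that is not a twist of $\rho$.

By Step 4 there is at most one other exceptional representation $\rho'$, and $b=R_{\rho'}(1)$ has positive real part. Put $b=1$ if there is no such $\rho'$. Let
$$\Gamma=\{a_1+a_2b:\ a_1,a_2\ge0\}\setminus\{0\}.$$
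This cone has angle less than $\pi/2$, so the quotient of any two of its elements has positive real part. Since $0$ lies in the convex hull of $\{1,b,R_\rho(1)\}$,
$$-R_\rho(1)\in\Gamma.\tag{13}$$

We now apply Corollary 6 a second time, to the tempered representation
$$\pi_1=\theta\times\rho[\zeta^2]\times\Lambda'$$
of $G_{n-d}$, with $r=d-1$ and $r'=n-2d\le k$. We check the hypotheses:

- The central character of $\pi_1$ is trivial on $F^\times$.
- Condition $C_{d-1}(\pi_1)$ follows from (10) and $C_{d-1}(\pi)$.
- No factor of $\pi_1$ is distinguished, and no two factors form a pair $\{\delta,\delta^*\}$. So $L(s,\pi_1^\vee,\mathrm{As})$ is regular at $0$.

Each $\tau\in\mathcal D_{r'}$ falls under one of the two cases of (10), because $\rho[-1]$ is not distinguished. Use (10) to compare $\gamma(s,\pi_1\times\tau)$ with $\gamma(s,\pi\times\tau)$. This shows that $\pi_1$ satisfies (9) with the same functions $R$, except that $R_\rho$ is replaced by
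$$R_1(s)=-\frac{u}{g(u)}\cdot\frac{1-\zeta^2T}{1-Q\zeta^2T}.$$
This function is regular at $s=1$, since $\zeta^2\ne1$. Corollary 6 gives
$$-R_1(1)\in\Gamma.\tag{14}$$

We have $p(1)\ne0$. Otherwise one $Z_i$ would equal $1$ and the other would have modulus $1$, making $\rho$ a factor of $\pi$. Put $w=u^2$, and use (12) and the identity
$$p(w)=(1-w)(1-\zeta^2w)+w\,p(1).$$
We obtain
$$u\,\frac{R_\rho(1)}{R_1(1)}=\frac{p(w)\,(\zeta^2-1)}{p(1)\,(1-\zeta^2w)}=(1-w)\frac{\zeta-\bar\zeta}{2\operatorname{Re}\zeta-x}+w\,\frac{\zeta^2-1}{1-\zeta^2w}.$$
The first term is purely imaginary. The second has real part
$$\frac{w(1+w)\big(\operatorname{Re}(\zeta^2)-1\big)}{|1-\zeta^2w|^2}<0.$$
This contradicts (13) and (14). Theorem A is proved. ∎

## 7. Proof of Theorem B

Let $k=\lfloor n/2\rfloor\ge2$, and let $\eta$ be the quadratic character of $F^\times$ attached to $E$. For a character $\chi$ of $E^\times$, the twisted Steinberg representation $\mathrm{St}_j(\chi)$ is distinguished exactly when $\chi|_{F^\times}=\eta^{j-1}$ (see [MO, §2]).

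Choose $\chi$ with $\chi|_{F^\times}=\eta^{k-1}$. Put
$$\delta=\mathrm{St}_k(\chi),\qquad \pi_0=\mathrm{St}_{k+1}(\chi)\times\mathrm{St}_{k-1}(\chi).$$
Let $\pi=\pi_0$ if $n$ is even, and $\pi=\pi_0\times1$ if $n$ is odd. Then $\pi$ is tempered. Its only factor of rank $k+1$ is not distinguished, so $\pi$ is not distinguished, by (F2).

Let $\tau\in\mathcal D_r$ with $r<k$, and put $h(s)=\gamma(s,\delta\times\tau)$. Since $\delta$ and $\tau$ are fixed by $*$, we have $h(s)h(1-s)=1$. The representation $\delta^\vee$ is too large to be a factor of $\tau$, so $h(0)$ is finite and nonzero by (F4).

The representation $\pi_0$ has the same supercuspidal support as $\delta\nu^{1/2}\times\delta\nu^{-1/2}$. Hence
$$\gamma(\tfrac12,\pi_0\times\tau)=h(1)h(0)=1.$$
Also $\gamma(\frac12,1\times\tau)=1$ by (F3). Thus $C_r(\pi)$ holds. ∎

Theorem B shows that the rank in Theorem A is optimal. We make no claim about optimality within the smaller class of supercuspidal representations.
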